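\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\unk}{\mathord{?}}

\begin{document}

\title{Impossibility of broadcasting on the two-dimensional grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bit placed at the corner of the oriented square grid is propagated along
wires which flip it with probability $\delta$. Every interior site combines its
two inputs with the same Boolean gate. Makur, Mossel and Polyanskiy conjectured
that the bit can never be recovered from a distant level. We prove this
conjecture for all sixteen gates and all $\delta\in(0,1/2)$. For every gate other
than the two parity gates we show that the information decays exponentially
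fast. For the corresponding automata on the whole line we bound the memory time
by a constant times $\delta^{-2}$, which is the right order for NAND, and we
give a perfect simulation algorithm.
\end{abstract}

\medskip \noindent \textbf{keywords:} Broadcasting, Probabilistic cellular
automata, Coupling, Perfect simulation.

\section{Introduction and main definitions}

This paper deals with binary random fields indexed by sites
$(t,n)\in\mathbb{Z}^2$ and generated one level $t$ at a time. The first and the
second \emph{parent} of $(t,n)$ are $(t-1,n-1)$ and $(t-1,n)$. A gate
$f:\{0,1\}^2\to\{0,1\}$ and a noise level $\delta\in(0,1/2)$ define the
transition kernel
\begin{equation}\label{kernel}
p(a\,|\,x,y)=\mathbb{P}\big(f(x\oplus\zeta_1,\,y\oplus\zeta_2)=a\big),
\qquad a,x,y\in\{0,1\},
\end{equation}
where $\oplus$ is addition modulo $2$ and $\zeta_1,\zeta_2$ are independent
Bernoulli variables with parameter $\delta$. We call XOR and its negation the
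\emph{parity gates}. Throughout we write
$$
u=1-\delta,\qquad \rho=1-2\delta .
$$
The following model on the wedge $\Lambda=\{(t,n):0\le n\le t\}$ is due to Makur,
Mossel and Polyanskiy \cite{MMP}. It involves a second gate
$g:\{0,1\}\to\{0,1\}$, which is used on the two sides of the wedge.

\begin{definition}\label{broadcast}
The \emph{broadcasting process} with root $a\in\{0,1\}$ starts from $X(0,0)=a$.
Given the previous levels, the values at level $t\ge1$ of $\Lambda$ are
independent. For $0<n<t$ the value $X(t,n)$ has law
$p(\cdot\,|\,X(t-1,n-1),X(t-1,n))$. For $n\in\{0,t\}$ it has the law of
$g(x\oplus\zeta_1)$, where $x$ is the value of the only parent in $\Lambda$.
Let $\mu_t^a$ be the law of level $t$. \emph{Broadcasting is impossible} if
$\|\mu_t^1-\mu_t^0\|_{TV}\to0$ as $t\to\infty$.
\end{definition}

It was conjectured in \cite{MMP} that broadcasting is impossible for every gate
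and every noise level. The motivation is the positive rates problem: simple
noisy systems in one dimension are expected to forget their initial state, as
those studied by Gray \cite{Gray} do, although the automaton of G\'acs
\cite{Gacs} does not. Here a whole level has to forget the root, so that local
convergence is not enough.

In \cite{MMP} the conjecture is proved for AND and for XOR. The case of NAND is
stated there separately as Conjecture 1. It is reduced to the existence of
certain supermartingales, which are found numerically for several values of
$\delta$. Later Bresler, Guo and Polyanskiy \cite{BGP} gave a computer-assisted
proof for all gates when $\delta$ is sufficiently small. At the other end,
general contraction bounds cover large noise; that of Evans and Schulman
\cite{ES} applies when $2\rho^2<1$. To our knowledge the intermediate range has
remained open. Our main result covers the whole range and gives a rate.

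\begin{theorem}\label{main}
Broadcasting is impossible for all gates $f,g$ and all $\delta\in(0,1/2)$. If $f$
is not a parity gate, then there are $C_\delta,c_\delta>0$, depending only on
$\delta$, such that
$$
\|\mu_t^1-\mu_t^0\|_{TV}\le C_\delta\, e^{-c_\delta t},\qquad t\ge0 .
$$
\end{theorem}

The proof goes through the \emph{automaton} with kernel $p$. This is the Markov
chain on $\{0,1\}^{\mathbb{Z}}$ in which, given the previous level, all the sites
draw their values independently from (\ref{kernel}).

\begin{definition}
A field $\{X(t,n),(t,n)\in\mathbb{Z}^2\}$ is \emph{compatible} with $p$ if, for
every $t$, the conditional law of level $t$ given all the previous levels is
given by one step of the automaton.
\end{definition}

\begin{theorem}\label{line}
There are absolute constants $c,C>0$ for which the following holds, for every
$\delta\in(0,1/2)$ and every $f$ which is not a parity gate.
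\begin{itemize}
\item[i)] Under any two initial configurations, the laws of the automaton after
$t$ steps on a set of $L$ sites are at total variation distance at most
$2Le^{-c\delta^2t}$. There is a unique compatible law.
\item[ii)] If $f$ is NAND or NOR, and $\pi_t^a$ is the probability that a given
site has value $1$ after $t$ steps from the constant configuration $a$, then
$$
c\,\delta^{-2}\le\sum_{t\ge0}|\pi_t^1-\pi_t^0|\le C\delta^{-2}.
$$
\end{itemize}
\end{theorem}

Part ii) shows that the order $\delta^2$ in part i) cannot be improved. Ergodicity
of the NAND automaton was proved for small $\delta$ in \cite{BGP} and, in the
language of bond percolation games, for $\delta>0.10883$ in \cite{BKPR}. When the
noise acts on the sites instead of the wires, ergodicity was proved by Holroyd,
Marcovici and Martin \cite{HMM}.

We adapt the notion of coherence used by De Santis and Piccioni \cite{DSP} for
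linear chains with infinite memory. They realize the kernel by copying values
along the arcs of a random signed graph, and they show that the boundary
condition is forgotten on this graph. Their obstructions to uniqueness are the
\emph{coherent} sign configurations, which agree with the signs of all the arcs.
We also use a signed graph, with arcs which may be cut by the noise. Every
non-parity gate has a coherent configuration, and we show that it provides the
two boundary conditions which are hardest to forget. Only two binary processes
then have to be compared. Since our gates are not linear, for NAND this
comparison needs a further ingredient, an explicit potential. Potentials were
introduced in this context in \cite{HMM} and were used in \cite{MMP,BGP,BKPR},
always on words in three symbols. Thanks to coherence ours is a function of binary
words. It has four terms and can be checked by hand for all $\delta$ at once.

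Section 2 sets up the signed graph and treats the non-parity gates other than
NAND and NOR. Section 3 treats these two gates and proves both theorems. Section 4
describes the simulation algorithm and ends with some remarks.

\section{Coherent signs and undetermined sites}

Let $\Gamma$ be the oriented graph on $\mathbb{Z}^2$ with an arc from each site to
each of its parents. Independently of each other, the arcs are \emph{open} with
probability $\rho$ and \emph{cut} with probability $2\delta$. Each cut arc carries
an independent fair bit. An open arc delivers to its source the value of the
parent, and a cut arc delivers its own bit. The delivered value therefore differs
from that of the parent with probability $\delta$, and by applying $f$ to the two
delivered values we sample from (\ref{kernel}).

For $r\in\mathbb{Z}$ and $w\in\{0,1\}^{\mathbb{Z}}$, let $X^{r,w}$ be the field on
the levels $t\ge r$ obtained in this way from the boundary condition $w$ at level
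$r$. All these fields use the same arcs and bits.

To record which sites may still depend on $w$ we use the envelope construction of
\cite{BMM}. Extend $f$ to the alphabet $\{0,1,\unk\}$ as follows. If all the ways
of replacing each argument $\unk$ by $0$ or $1$ give the same output, this is the
value of $f$. Otherwise the value is $\unk$. Let $Y^r$ be the field obtained with
the extended gate when all the sites of level $r$ have the value $\unk$. By
induction on the level of a site $v$,
\begin{equation}\label{determined}
Y^r(v)\ne\unk\quad\Longrightarrow\quad X^{r,w}(v)=Y^{r'}(v)=Y^r(v)
\quad\hbox{for all $w$ and all $r'\le r$.}
\end{equation}
We write $Y=Y^0$ and
$$
d_t=\mathbb{P}(Y(t,0)=\unk).
$$
By (\ref{determined}) and translation invariance, $d_t$ is nonincreasing. A site
can have the value $\unk$ only if an open arc joins it to a parent with this
value, so
\begin{equation}\label{trivial}
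d_{t+1}\le2\rho\, d_t .
\end{equation}

Suppose now that $f$ is not a parity gate. Then $f$ is either nondecreasing or
nonincreasing in its $i$-th argument, whatever the value of the other one. We set
$\varepsilon_i=+1$ in the first case and $\varepsilon_i=-1$ otherwise, and we give
the sign $\varepsilon_i$ to every arc from a site to its $i$-th parent. The next
definition is the analogue for $\Gamma$ of the one in \cite{DSP}.

\begin{definition}
A configuration $s\in\{-1,+1\}^{\mathbb{Z}^2}$ is \emph{coherent} if the sign of
every arc $(v,v')$ equals $s(v)s(v')$.
\end{definition}

Two oriented paths with the same endpoints contain the same number of arcs of
each kind, hence they have the same sign. Accordingly
$$
s(t,n)=\varepsilon_1^{\,n}\,\varepsilon_2^{\,t-n}
$$
is coherent. Let $w^\pm(n)=(1\pm s(0,n))/2$ and $X^\pm=X^{0,w^\pm}$. The boundary
conditions $w^\pm$ are either the two constant configurations or the two
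alternating ones.

\begin{lemma}\label{extremal}
If $f$ is not a parity gate, then for every site $v$ of level $t\ge0$
$$
X^+(v)-X^-(v)=s(v)\,\mathbf{1}_{\{Y(v)=\unk\}} .
$$
\end{lemma}

\begin{proof}
This holds at level $0$, and we proceed by induction. By (\ref{determined}) we may
assume $Y(v)=\unk$. If the $i$-th arc of $v$ delivers $0$ or $1$ in the field $Y$,
it delivers the same value in $X^+$ and in $X^-$. If it delivers $\unk$, it is
open. By the induction hypothesis and coherence, the values it delivers in $X^+$
and $X^-$ then differ by $\varepsilon_i s(v)$.

Thus, if $s(v)=+1$, the field $X^+$ uses a replacement of the symbols $\unk$ which
maximizes $f$, and $X^-$ uses one which minimizes $f$. Since $Y(v)=\unk$, the
maximum is $1$ and the minimum is $0$. If $s(v)=-1$ the roles are exchanged.
\end{proof}

Two symmetries reduce the number of gates to be considered. The reflection
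$(t,n)\mapsto(t,t-n)$ exchanges the arguments of $f$. Complementing all values and
bits replaces $f(x,y)$ by $1-f(1-x,1-y)$. Neither operation changes $d_t$. Up to
these symmetries, a non-parity gate either depends on at most one argument or is
one of
$$
xy,\qquad x(1-y),\qquad (1-x)(1-y).
$$
The last one is NOR, and it is equivalent to NAND. The others are easy to handle.

\begin{proposition}\label{easy}
If $f$ is not a parity gate, NAND or NOR, then $d_t\le2e^{-2\delta^2t}$.
\end{proposition}

\begin{proof}
If $f$ depends on at most one argument, then $d_t\le\rho^t$.

Let $f(x,y)=xy$, and explore level by level the sites which can be reached from
$(t,0)$ along open arcs. If $Y(t,0)=\unk$, this set meets each of the levels
$t,\ldots,1$, and none of its sites on these levels has a cut arc carrying the
bit $0$. At each level at least two new arcs are examined. Hence $d_t\le u^{2t}$.

Let $f(x,y)=x(1-y)$. Given the symbols $(a,b)$ of its parents, a site has the
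value $\unk$ with probability
$$
\rho u\ \hbox{ for }(\unk,0),(1,\unk),\qquad
\rho\delta\ \hbox{ for }(\unk,1),(0,\unk),\qquad
u^2-\delta^2=\rho\ \hbox{ for }(\unk,\unk),
$$
and with probability $0$ in the other cases. This is at most
$$
\rho u\,\mathbf{1}_{\{a=\unk\}}+\rho\delta\,\mathbf{1}_{\{b=\unk\}}
+\rho^2\,\mathbf{1}_{\{a=1,\,b=\unk\}} .
$$
Therefore $d_{t+1}\le\rho d_t+\rho^2e_t$, where
$e_t=\mathbb{P}(Y(t,0)=1,\,Y(t,1)=\unk)$.

Three consecutive symbols $(a,b,b')$ can produce the pair $(1,\unk)$ only if
$b=\unk$ or $b'=\unk$. If $b\ne0$, the first output is $1$ with probability at most
$\delta$. If $b=0$, the second output is $\unk$ with probability at most $\delta$.
Hence $e_{t+1}\le2\delta d_t$, and
$$
d_{t+2}\le\rho\, d_{t+1}+2\delta\rho^2d_t\le\rho(1+2\delta)\,d_t=(1-4\delta^2)\,d_t .
$$
Each of the three bounds implies the one in the statement.
\end{proof}

\section{A potential and loss of memory}

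Until further notice $f$ is NOR. Then $s(t,n)=(-1)^t$, and $X^+$, $X^-$ start from
the constant configurations $1$ and $0$.

A function $F$ of $x\in\{0,1\}^{\mathbb{Z}}$ is \emph{local} if it depends on
finitely many coordinates. Put
$$
y_n=u-\rho x_n=\delta+\rho(1-x_n),
$$
which is the probability that an arc pointing to the value $x_n$ delivers $0$.
Define $PF(x)=\mathbb{E}F(x')$, where the $x'_n$ are independent and
$\mathbb{P}(x'_n=1)=y_ny_{n+1}$. Up to the shift $(\tau x)_n=x_{n+1}$, this is the
transition operator of the automaton. Set
$$
\Delta_t(F)=(-1)^t\big(\mathbb{E}F(X^+(t,\cdot))-\mathbb{E}F(X^-(t,\cdot))\big).
$$
The laws of $X^\pm(t,\cdot)$ are shift invariant, so
$\Delta_{t+1}(F)=-\Delta_t(PF)$. In other words
\begin{equation}\label{step}
\Delta_t(F)-\Delta_{t+1}(F)=\Delta_t(F+PF).
\end{equation}
Finally, let $x^a$ be the configuration $x$ with its coordinate $0$ set to $a$, and
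define
$$
\nabla F(x)=\sum_{j\in\mathbb{Z}}\big(F(\tau^jx^1)-F(\tau^jx^0)\big).
$$
This finite sum is the change in $\sum_jF\circ\tau^j$ when one coordinate is raised
from $0$ to $1$. As in path coupling \cite{BD}, it is enough to control such
one-site changes.

\begin{lemma}\label{gradient}
If $F$ is local and $a\le\nabla F\le b$, then $a\,d_t\le\Delta_t(F)\le b\,d_t$.
\end{lemma}

\begin{proof}
For $-\infty\le j\le+\infty$ let $\xi^{(j)}$ be obtained from $Y(t,\cdot)$ by
replacing $\unk$ with $1$ at the sites $n\le j$ and with $0$ at the sites $n>j$. By
(\ref{determined}) and Lemma \ref{extremal},
$$
\Delta_t(F)=\mathbb{E}\big(F(\xi^{(+\infty)})-F(\xi^{(-\infty)})\big)
=\sum_{j\in\mathbb{Z}}\mathbb{E}\big(F(\xi^{(j)})-F(\xi^{(j-1)})\big).
$$
By shift invariance the pair $(\xi^{(j)},\xi^{(j-1)})$ has the law of
$(\tau^{-j}\xi^{(0)},\tau^{-j}\xi^{(-1)})$. Hence
$\Delta_t(F)=\mathbb{E}\big(\mathbf{1}_{\{Y(t,0)=\unk\}}\nabla F(\xi^{(0)})\big)$.
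\end{proof}

In view of (\ref{step}), we look for a local $\Phi$ such that $\nabla(\Phi+P\Phi)$
is strictly positive. The following is the main step of the paper.

\begin{proposition}\label{potential}
For every $\delta\in(0,1/2)$ there is a local function $\Phi$ such that
\begin{equation}\label{key}
\nabla(\Phi+P\Phi)\ge6\delta^2 .
\end{equation}
Moreover $\Delta_0(\Phi)\to2$ as $\delta\to0$, and there is an absolute constant $B$
such that $|\nabla\Phi|\le B$ and $\nabla(\Phi+P\Phi)\le B\delta^2$ for
$\delta\le1/3$.
\end{proposition}

The proof rests on three identities. Write $F\equiv F'$ if $F-F'$ is a constant
plus a function $R-R\circ\tau$ with $R$ local. In this case $\nabla F=\nabla F'$. For
a binary word $a_0\ldots a_k$, let $[a_0\ldots a_k]$ be the indicator of
$\{x_0=a_0,\ldots,x_k=a_k\}$. We use the functions
\begin{gather*}
S=[1],\qquad W=[10],\qquad M=[010],\qquad N=[101],\qquad K=[0110],\\
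H=[1010]+[0101],\qquad V=u^2N+\delta^2M,\qquad G=x_0(u^2-x_1)x_2 ,
\end{gather*}
and the constants
\begin{align*}
a_1&=-2\delta+\delta^2+\delta^4\rho, &
b_1&=4\delta-2\delta^2+2u^3\delta^2\rho+2\delta^3\rho^2-\delta^4\rho,\\
a_2&=-2u\delta\rho, & b_2&=1+\rho^2(1-2u\delta),\\
\lambda&=\delta(1-u\rho^3), & \gamma&=u^2\delta\rho^3 .
\end{align*}

\begin{lemma}\label{identities}
We have
\begin{align}
S+PS&\equiv2\delta S-\rho^2W,\label{idS}\\
W+PW&\equiv a_2S+b_2W-\rho^2V,\label{idW}\\
G+PG&\equiv a_1S+b_1W+(1-2\delta^2\rho^2)V-2\lambda M-\gamma H
+\delta^2\rho^3K.\label{idG}
\end{align}
\end{lemma}

\begin{proof}
We use $u-\delta=u^2-\delta^2=\rho$ and the elementary relations
\begin{gather*}
[01]\equiv W,\qquad [11]\equiv S-W,\qquad [00]\equiv-S-W,\\
{[011]}\equiv[110]\equiv W-M,\qquad [111]\equiv S-2W+M .
\end{gather*}
First,
$$
PS=y_0y_1=u^2[00]+u\delta([01]+[10])+\delta^2[11]\equiv-\rho S-\rho^2W,
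$$
which gives (\ref{idS}).

Next, $P[11]=y_0y_1^2y_2$. When $x_1=0$ we expand the outer factors as
$u-\rho x_n$, and when $x_1=1$ we expand them as $\delta+\rho(1-x_n)$. This gives
\begin{align*}
P[11]&\equiv u^2(-u^2S-2u\rho W+\rho^2N)+\delta^2(\delta^2S+2\delta\rho W+\rho^2M)\\
&=-\rho(1-2u\delta)S-2\rho^2(1-u\delta)W+\rho^2V,
\end{align*}
because $u^4-\delta^4=\rho(1-2u\delta)$ and $u^3-\delta^3=\rho(1-u\delta)$. Since
$PW=PS-P[11]$, we obtain (\ref{idW}).

Finally,
\begin{equation}\label{G}
G=u^2N-(1-u^2)[111]\equiv u^2N-(2\delta-\delta^2)(S-2W+M),
\end{equation}
and $PG=y_0y_3\cdot y_1y_2(u^2-y_1y_2)$. The factor $y_1y_2(u^2-y_1y_2)$ equals $0$
if $x_1=x_2=0$, it equals $u^2\delta\rho$ if $x_1\ne x_2$, and it equals
$\delta^2\rho$ if $x_1=x_2=1$. We expand $y_0$ and $y_3$ as before, according to the
value of the adjacent inner coordinate. For instance, the restriction of $y_0y_3$
to $(x_1,x_2)=(0,1)$ is equivalent to $u\delta W+u\rho M-\delta\rho N-\rho^2[1010]$.
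Altogether
\begin{equation}\label{PG}
\begin{split}
PG\equiv{}&u^2\delta\rho\,\big(2u\delta W+2u\rho M-2\delta\rho N-\rho^2H\big)\\
&+\delta^2\rho\,\big(\delta^2(S-W)+2\delta\rho(W-M)+\rho^2K\big).
\end{split}
\end{equation}
Add (\ref{G}) and (\ref{PG}), and substitute $u^2N=V-\delta^2M$. The coefficients of
$S$, $W$, $V$, $H$ and $K$ in (\ref{idG}) can be read off directly. That of $M$ is
$$
-\delta^2(1-2\delta^2\rho^2)-(2\delta-\delta^2)+2u^3\delta\rho^2-2\delta^3\rho^2
=-2\delta+2\delta\rho^2u(u^2-\delta^2)=-2\lambda .
$$
This proves (\ref{idG}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{potential}]
Define
$$
\Phi=G+\alpha W+\beta S+\gamma H,\qquad
\alpha=\rho^{-2}-2\delta^2,\qquad \beta=\rho^{-2}(b_1+\alpha b_2-\lambda).
$$
When the identities of Lemma \ref{identities} are added with these coefficients, the
terms in $V$ and $H$ cancel and the coefficient of $W$ becomes $\lambda$. We get
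\begin{equation}\label{Psi}
\Phi+P\Phi\equiv(A-2\delta\rho^{-2}\lambda)\,S+\lambda\,(W-2M)
+\delta^2\rho^3K+\gamma\,PH,
\end{equation}
where $A=a_1+2\delta\rho^{-2}b_1+\alpha(a_2+2\delta\rho^{-2}b_2)$.

We first compute $A$. Since $1-2u\delta-u\rho=\delta$, we have
$a_2+2\delta\rho^{-2}b_2=2\delta(\rho^{-2}+\delta)$. Therefore
\begin{align*}
\alpha(a_2+2\delta\rho^{-2}b_2)&=2\delta\rho^{-4}+(2\delta^2-4\delta^3)\rho^{-2}-4\delta^4,\\
2\delta\rho^{-2}b_1&=(8\delta^2-4\delta^3)\rho^{-2}+2\delta^3(2u^3-\delta^2)\rho^{-1}+4\delta^4,
\end{align*}
and so
\begin{equation}\label{A}
A=2\delta(\rho^{-4}-1)+\delta^2+\delta^2(6+4\rho)\rho^{-2}
+\delta^4\rho+2\delta^3(2u^3-\delta^2)\rho^{-1}.
\end{equation}
The last two terms are positive, as $2u^3>1/4>\delta^2$. Using
$\rho^{-4}-1=2\delta(\rho^{-1}+\rho^{-2}+\rho^{-3}+\rho^{-4})$ we obtain
\begin{equation}\label{Alow}
A\ge\delta^2\big(1+8\rho^{-1}+10\rho^{-2}+4\rho^{-3}+4\rho^{-4}\big).
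\end{equation}

Now we bound the gradients of the four functions on the right of (\ref{Psi}).
\begin{itemize}
\item[a)] $\nabla S=1$.

\item[b)] $\nabla(W-2M)\ge-1$. Indeed, if both neighbours of the raised coordinate
are $0$, then $\nabla W=\nabla M=1$. Otherwise $\nabla W\in\{0,-1\}$ and
$\nabla M\le0$.

\item[c)] $\nabla K\ge-2$, because a given $0$ belongs to at most two occurrences
of the word $0110$.

\item[d)] $-12\delta\le\nabla PH\le20\delta$. To see this write
$$
P[1010]=q\cdot y_0\,y_3(1-y_3y_4),\qquad
q=y_1y_2(1-y_1y_2)=u\delta(y_1+y_2-u\delta),
$$
where the last equality follows from $y_n^2=y_n-u\delta$. This is a function of
$x_0,\ldots,x_4$ with values in $[0,2\delta]$, so its gradient is at most
$10\delta$. For the same reason, raising $x_0$ or $x_3$ lowers it by at most
$2\delta$. Raising $x_1$ or $x_2$ lowers $q$ by $u\delta\rho\le\delta$, and does not
affect the other factor, which lies in $[0,1]$. Raising $x_4$ does not lower the
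product. Hence $\nabla P[1010]\ge-6\delta$. By reflection the same bounds hold for
$P[0101]$.
\end{itemize}
We have $0\le\gamma\le\delta$, $0\le\lambda\le7\delta^2$ and
$1+2\delta\rho^{-2}\le\rho^{-2}$. From (\ref{Psi}) and (\ref{Alow}) it follows that
\begin{align*}
\nabla(\Phi+P\Phi)&\ge A-\lambda(1+2\delta\rho^{-2})-2\delta^2-12\delta^2\\
&\ge\delta^2\big(1+8\rho^{-1}+3\rho^{-2}+4\rho^{-3}+4\rho^{-4}-14\big)\ge6\delta^2,
\end{align*}
which is (\ref{key}).

If $\delta\le1/3$ then $\rho\ge1/3$, so the coefficients of $\Phi$ are bounded. By
(\ref{A}) and d), each of the four terms in (\ref{Psi}) then has gradient
$O(\delta^2)$. This gives the constant $B$. Finally
$\Delta_0(\Phi)=u^2-1+\beta$, which tends to $2$ as $\delta\to0$.
\end{proof}

We can now return to an arbitrary non-parity gate.

\begin{proof}[Proof of Theorem \ref{line}]
We claim that, for an absolute constant $c>0$,
\begin{equation}\label{decay}
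d_t\le2e^{-c\delta^2t}.
\end{equation}
For $\delta>1/3$ this follows from (\ref{trivial}). By Proposition \ref{easy} and
symmetry it remains to consider NOR with $\delta\le1/3$. Sum (\ref{step}), with
$F=\Phi$, over $h$ consecutive levels. Lemma \ref{gradient} and Proposition
\ref{potential} give
$$
6\delta^2h\,d_{t+h}\le6\delta^2\sum_{r=t}^{t+h-1}d_r
\le\Delta_t(\Phi)-\Delta_{t+h}(\Phi)\le2Bd_t .
$$
With $h=\lceil B\delta^{-2}\rceil$ we get $d_{t+h}\le d_t/2$, and (\ref{decay})
follows.

By (\ref{determined}), the fields $X^{0,w}$ and $X^{0,w'}$ agree on $L$ given sites
of level $t$ with probability at least $1-Ld_t$. This is the bound in i). Again by
(\ref{determined}), almost surely $Y^r(v)$ is eventually constant as
$r\to-\infty$, with a limit $X(v)\in\{0,1\}$. The field $X$ satisfies the gate
recursion at every site, and its levels before $t$ are independent of the arcs
leaving level $t$. So $X$ is compatible. If $X'$ is any compatible field, its levels
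from $r$ on have the law of $X^{r,w}$, with $w$ distributed as $X'(r,\cdot)$ and
independent of the arcs. On any finite set this field agrees with $X$ with
probability tending to $1$ as $r\to-\infty$. Hence $X'$ has the law of $X$.

For ii) it suffices to consider NOR. By Lemma \ref{extremal} we have
$|\pi_t^1-\pi_t^0|=d_t$, so the upper bound follows from (\ref{decay}). For
$\delta\le1/3$, summing (\ref{step}) over all levels gives
$$
\Delta_0(\Phi)=\sum_{t\ge0}\Delta_t(\Phi+P\Phi)\le B\delta^2\sum_{t\ge0}d_t .
$$
Since $\Delta_0(\Phi)\to2$, this proves the lower bound for $\delta$ below an
absolute constant. For the other values of $\delta$ it follows from $d_0=1$, after
decreasing $c$.
\end{proof}

It remains to pass from the whole line to the wedge. The sites near its two sides
are not controlled by $d_t$, but there are few of them, and the noise can cut them
off all at once.

\begin{proposition}\label{wedge}
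Suppose that $(h+1)d_h\le1/2$ for some $h\ge1$. Then $\|\mu_t^1-\mu_t^0\|_{TV}$
decays exponentially in $t$, with constants depending only on $h$ and $\delta$.
\end{proposition}

\begin{proof}
Construct the broadcasting processes with roots $0$ and $1$ from the same arcs and
bits. Let $Z_t$ be the number of sites of level $t$ where they differ, and let
$\mathcal{F}_t$ be generated by the arcs and bits up to level $t$. Once $Z_t$
vanishes it stays equal to $0$.

Consider a site $(t+h,n)$ with $h\le n\le t$. This site and all its ancestors above
level $t$ are interior sites of $\Lambda$. If the two processes differ at
$(t+h,n)$, then they differ at one of its ancestors at level $t$, and moreover
$Y^t(t+h,n)=\unk$. The last event has probability $d_h$ and is independent of
$\mathcal{F}_t$. Each site of level $t$ has $h+1$ descendants at level $t+h$, and at
most $2h$ sites of that level violate $h\le n\le t$. Therefore
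\begin{equation}\label{drift}
\mathbb{E}(Z_{t+h}\,|\,\mathcal{F}_t)\le2h+(h+1)d_hZ_t\le2h+Z_t/2 .
\end{equation}
If the $2Z_t$ arcs pointing to the disagreements of level $t$ are all cut, then
$Z_{t+1}=0$. Hence
\begin{equation}\label{kill}
\mathbb{P}(Z_{t+h}=0\,|\,\mathcal{F}_t)\ge(2\delta)^{2Z_t}.
\end{equation}

We conclude with a standard drift argument. Put $\eta=(2\delta)^{16h}$,
$\kappa=2h/\eta$ and $U_t=Z_t+\kappa\mathbf{1}_{\{Z_t>0\}}$. If $Z_t>8h$, then
(\ref{drift}) gives
$$
\mathbb{E}(U_{t+h}\,|\,\mathcal{F}_t)\le2h+Z_t/2+\kappa\le U_t-Z_t/4 .
$$
If $1\le Z_t\le8h$, then (\ref{drift}) and (\ref{kill}) give
$$
\mathbb{E}(U_{t+h}\,|\,\mathcal{F}_t)\le2h+Z_t/2+\kappa(1-\eta)=U_t-Z_t/2 .
$$
Since $U_t\le(1+\kappa)Z_t$, in all cases
$$
\mathbb{E}(U_{t+h}\,|\,\mathcal{F}_t)\le\Big(1-\frac{1}{4(1+\kappa)}\Big)U_t .
$$
Thus $\mathbb{P}(Z_t>0)$, which is nonincreasing, decays exponentially. It is an
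upper bound for $\|\mu_t^1-\mu_t^0\|_{TV}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ is not a parity gate, then by (\ref{decay}) the assumption of Proposition
\ref{wedge} holds for some $h$ depending only on $\delta$.

For the parity gates we give the argument of \cite{MMP}, written as a coupling. If
$g$ is constant, level $1$ does not depend on the root. Otherwise $g(x)$ is $x$ or
$1-x$. Run the two processes with the same open arcs. This time let a cut arc with
bit $b$ deliver $b$ to the first process and $b\oplus e$ to the second, where $e$ is
the difference modulo $2$ of the two processes at the parent. Every arc then
transmits the difference unchanged, so the difference at $(t,n)$ is $\binom{t}{n}$
modulo $2$. If $t$ is a power of $2$, it vanishes except at $n=0$ and $n=t$.

At the first such level at which the arcs of $(t,0)$ and $(t,t)$ are both cut, let
each of these two arcs deliver its bit to both processes. From then on the
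processes coincide. Given the set of open arcs, the second process receives the fair
bits plus deterministic constants, so it has the correct law. Hence
$\|\mu_t^1-\mu_t^0\|_{TV}\le(1-4\delta^2)^{j+1}$ for $t\ge2^j$.
\end{proof}

\section{Perfect simulation and conclusions}

For a non-parity gate, the construction in the proof of Theorem \ref{line} yields an
exact sample of the compatible field on a finite window. By translation invariance
we take the window to be $\{(0,1),\ldots,(0,L)\}$.

\medskip

{\em Simulation algorithm for $(X(0,1),\ldots,X(0,L))$}

\begin{itemize}
\item[1.] Set $h=1$.
\item[2.] For the sites $(t,n)$ with $-h<t\le0$ and $1+t\le n\le L$, draw the states
and the bits of their two arcs. Keep those which have already been drawn.
\item[3.] Set $Y(-h,n)=\unk$ for $1-h\le n\le L$.
\item[4.] Compute $Y$ at the sites of step 2, level by level, with the extended gate.
\item[5.] If $Y(0,n)=\unk$ for some $1\le n\le L$, double $h$ and go to 2.
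\item[6.] Output $(Y(0,1),\ldots,Y(0,L))$.
\end{itemize}

This is coupling from the past \cite{PW} in the envelope form of \cite{BMM}. By
Lemma \ref{extremal} it amounts to running the two coherent boundary conditions, as
is done for anti-monotone systems in \cite{HN}. The output is correct by
(\ref{determined}). What (\ref{decay}) adds is a bound on the running time at every
noise level: the round with depth $h$ fails with probability at most
$2Le^{-c\delta^2h}$. With $h_0=\delta^{-2}\log(2L)$, the expected final depth is
therefore $O(h_0)$ and the expected number of gate evaluations is $O(h_0(L+h_0))$.

The mechanism behind Proposition \ref{potential} can be read from (\ref{Psi}). The
terms of order $1$ and of order $\delta$ in $\nabla(\Phi+P\Phi)$ cancel, so that memory
is lost only at order $\delta^2$. At that order the leading coefficient $A$ is at
least $27\delta^2$, while the other terms cost at most about $21\delta^2$ when
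$\delta$ is small. The computation uses the symmetry of the noise on the wires, and
we do not treat asymmetric channels.

The proof of Proposition \ref{wedge} uses no property of $g$. For a non-parity $f$,
Theorem \ref{main} thus remains true if each site on the sides of the wedge has its
own gate. The constant $c_\delta$ given by that proof is much smaller than
$\delta^2$, and we have not tried to optimize it. Finally, \cite{MMP} also
conjectures that broadcasting is possible at low noise on grids of dimension three
or more. That is a separate question, which is not addressed here.

\begin{thebibliography}{99}

\bibitem{BKPR} D. Bhasin, S. Karmakar, M. Podder and S. Roy. Generalized percolation
games on the $2$-dimensional square lattice, and ergodicity of associated
probabilistic cellular automata. arXiv:2405.12199.

\bibitem{BGP} G. Bresler, C. Guo and Y. Polyanskiy. Linear programs with polynomial
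coefficients and applications to 1D cellular automata. arXiv:2204.06357.

\bibitem{BD} R. Bubley and M. Dyer. Path coupling: a technique for proving rapid
mixing in Markov chains. In {\em Proc. 38th IEEE Symposium on Foundations of
Computer Science}, 223--231, 1997.

\bibitem{BMM} A. Bu\v{s}i\'c, J. Mairesse and I. Marcovici. Probabilistic cellular
automata, invariant measures, and perfect sampling. {\em Adv. in Appl. Probab.},
45:960--980, 2013.

\bibitem{DSP} E. De Santis and M. Piccioni. Perfect simulation of autoregressive
models with infinite memory. arXiv:1210.7347, 2012.

\bibitem{ES} W. S. Evans and L. J. Schulman. Signal propagation and noisy circuits.
{\em IEEE Trans. Inform. Theory}, 45:2367--2373, 1999.

\bibitem{Gacs} P. G\'acs. Reliable cellular automata with self-organization.
{\em J. Stat. Phys.}, 103:45--267, 2001.

\bibitem{Gray} L. F. Gray. The positive rates problem for attractive nearest neighbor
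spin systems on $\mathbb{Z}$. {\em Z. Wahrsch. Verw. Gebiete}, 61:389--404, 1982.

\bibitem{HN} O. H\"aggstr\"om and K. Nelander. Exact sampling from anti-monotone
systems. {\em Statist. Neerlandica}, 52:360--380, 1998.

\bibitem{HMM} A. E. Holroyd, I. Marcovici and J. B. Martin. Percolation games,
probabilistic cellular automata, and the hard-core model. {\em Probab. Theory
Related Fields}, 174:1187--1217, 2019.

\bibitem{MMP} A. Makur, E. Mossel and Y. Polyanskiy. Broadcasting on two-dimensional
regular grids. {\em IEEE Trans. Inform. Theory}, 68:6297--6334, 2022.
arXiv:2010.01390.

\bibitem{PW} J. G. Propp and D. B. Wilson. Exact sampling with coupled Markov chains
and applications to statistical mechanics. {\em Random Structures Algorithms},
9:223--252, 1996.

\end{thebibliography}

\end{document}
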